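\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbf R}
\newcommand{\oc}{\mathring c}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Int}{Int}
\newcommand{\fact}[2]{\smallskip\noindent(#1) \emph{#2}}

\begin{document}
\title{The Hauptvermutung in an arbitrary o-minimal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C64, 57Q05, 57Q25}
\keywords{PL topology, Hauptvermutung, o-minimal structure}

\begin{abstract}
Shiota proved that definably homeomorphic compact polyhedra over an o-minimal expansion of a real closed field are PL homeomorphic. We remove the field. Over any dense linear order a finite union of boxes has a real form, and every PL type occurs in this way. We prove that if two such sets are definably homeomorphic in an o-minimal structure, then their real forms are semialgebraically homeomorphic, and PL homeomorphic when the sets are closed and bounded. We assume no group operation, no definable choice and no completeness of the order. More generally, every closed bounded definable set has a PL type, which is invariant under definable homeomorphisms and definable in families.
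\end{abstract}
\maketitle

Our goal is theorem 2.1 in \S2, the o-minimal Hauptvermutung with no algebraic structure on the line. Its proof is completed in \S4.

\section{PL topology of semialgebraic sets}

In this section everything is over $\R$. Our reference for PL topology is \cite{RS}. A \emph{space} is a locally compact semialgebraic set with a finite indexed family of semialgebraic subsets, called \emph{marks}. We write $\cong$ for a semialgebraic homeomorphism matching the marks, and we understand manifolds and balls in this sense. Subsets, products and cones inherit marks. The closed and open cones on a compact space $L$ are $cL$ and $\oc L$. Their vertex $v$ may be added to any of the marks, and $c\emptyset=\{v\}$. A \emph{polyhedron} is compact, and its marks are unions of open simplexes of some triangulation. We call $K$ a \emph{product on} $O$ if $(K,O)\cong(O\times[0,1),O\times0)$. We first collect standard facts.

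\fact{1.a}{Triangulation.} Every compact space is $\cong$ a polyhedron. Finitely many semialgebraic subsets of a triangulated polyhedron can be triangulated by a semialgebraic homeomorphism preserving every simplex. If $P\cong P'$ are polyhedra, then they are PL homeomorphic, marks included. This is the real semialgebraic Hauptvermutung \cite{SY,S1}; the form with finitely many closed marks is the case $R=\R$ of \cite[theorem 2.1]{S2}. Arbitrary marks reduce to closed ones by taking closures and differences repeatedly. It follows that isomorphic germs of polyhedra have PL homeomorphic links. It also follows that, in a PL manifold, a compact subset of an open set $\cong\R^m$ lies in the interior of a PL ball.

\fact{1.b}{Collars.} A closed subset $H$ of a space is \emph{collared} if it has a closed neighborhood $\cong H\times[0,1]$ in which $H=H\times0$ and $H\times[0,1)$ is open in the space. A locally collared closed subset is collared: the proof of \cite[2.25]{RS} applies to the finite cover by open stars (compare \cite[lemma 2.4]{S2}). Stretching a collar gives two rules.
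\begin{itemize}
\item (Absorption.) Let $W=W_1\cup K$ with $W_1,K$ closed. If $O=W_1\cap K$ is collared in $W_1$ and $K$ is a product on $O$, then $W\cong W-K$.
\item If $\partial F$ is a collared subset of $F$, then $F\times(0,1]$ is a product on $F\times1\cup\partial F\times(0,1]$, and the latter set is $\cong F-\partial F$.
\end{itemize}

\fact{1.c}{Cores.} Write a space as $W\cong P-Z$, with $Z$ a closed subpolyhedron of $P$. Let $N$ be a regular neighborhood of $Z$, with frontier $E$. The \emph{core} of $W$ is the pair $(P-\Int N,E)$, and $W\cong P-N$. The core depends only on $W$, by (1.a) applied to the one-point compactification and the uniqueness of regular neighborhoods of the added point. If $H$ is collared in a polyhedron $P$, then $(P,H)$ is the core of $P-H$.

\fact{1.d}{Strata.} A subset $S$ of a space $W$ is an $m$-dimensional \emph{stratum} if each of its points has a neighborhood $\cong\R^m\times\oc L$ in which $S=\R^m\times v$. We call $L$ the \emph{normal link}. If $S\times\R$ is a stratum of $W\times\R$ with normal link $L$, then so is $S$ in $W$. Indeed, the suspension of the link of a point of $S$ is the join of a sphere with $L$, the suspension points lie in that sphere, and we may take links at one of them. The same argument shows that $L$ is determined by the germ.

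\fact{1.e}{Absorption in a manifold.} Let $K$ be closed in a manifold $W$ without boundary. If $K$ is a product on $O$ and $K-O$ is open, then $W\cong W-K$. For $O$ is a manifold by (1.d), so $(W-K)\cup O$ is a manifold with boundary $O$ by Newman's theorem \cite[3.13]{RS}, and (1.b) applies.

\begin{lemma}
A manifold $K$ with $\Int K\cong\R^m$ and $\partial K\cong\R^{m-1}$ is $\cong$ a closed half-space.
\end{lemma}
\begin{proof}
Let $(K_0,E)$ be the core of $K$. Then $K_0$ is a compact manifold with boundary $D\cup E$, where $D$ is the core of $\partial K$, an $(m-1)$-ball. Since $\Int K_0\cong\R^m$, the uniqueness of cores shows that $K_0$ is a ball. The pair $(K_0,D)$ is standard by the disc theorem \cite[3.34]{RS}, and $K\cong K_0-E$.
\end{proof}

The next lemma belongs to the classical theory of intrinsic strata (see \cite{A}). We include a proof.

\begin{lemma}
Let $S$ be an $m$-dimensional stratum of $W$.

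(1) Suppose $W$ is a polyhedron, $S$ is a union of open simplexes and $D\subset S$ is a PL $m$-ball. Then $D=D\times v$ extends to a PL embedding of $D\times cL$ which respects marks, meets $S$ only in $D$, and is open on $\Int D\times\oc L$.

(2) If $S\cong\R^m$, then $S$ has an open neighborhood $\cong S\times\oc L$.
\end{lemma}
\begin{proof}
(1) Identify a neighborhood of $D$ in $S$ with an open subset of $\R^m$ so that $D$ is a simplex with $0$ in its interior. Triangulate near $D$ so finely that every star lies in a PL product chart. For small $\eta>0$, move each vertex $x\in D$ to $(1-\eta)x$, one vertex at a time. Each move is supported in a ball $\Delta$ inside a chart. It extends to $W$: use its join with the identity of $L$ on $\Delta*L\subset\Delta\times cL$, and the identity elsewhere. The composite is a homothety on $D$, so one of its powers carries $D$ into a single chart. Pull that chart back.

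(2) Replacing $W$ by an open subset, assume $S$ is closed. The core of $W$ meets $S$ in a ball $D$. By (1), $\Int D$ has a product neighborhood in the interior of the core, after the radius is rescaled by a positive function on $\Int D$. Transport it to $(W,S)$ by (1.c).
\end{proof}

\begin{lemma}
Let a space $W$ be partitioned into semialgebraic sets $S_1,\dots,S_k$ such that every $S_1\cup\dots\cup S_i$ is closed. Let $H\subset W$ have a collar respecting the $S_i$. Suppose that each $S_i-H$ is a stratum and each $S_i$ is a product on $S_i\cap H$. Then $W$ is a product on $H$.
\end{lemma}
\begin{proof}
Add an outer collar, $W'=W\cup H\times[-1,0]$, so that $(W',H\times\{-1\})\cong(W,H)$. Triangulate $S_i\cap H$ and replace $S_i$ by the products over the open simplexes, in order of dimension. Then $S_i$ is a closed half-space in the stratum $S_i'=S_i\cup(S_i\cap H)\times(-1,0)\cong\R^m$ of $W'$.

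Put $U=W'-(S_1\cup\dots\cup S_{i-1})$. By lemma 1.2, $S_i'$ has an open neighborhood $\R^{m-1}\times\R\times\oc L$ in $U-H\times\{-1\}$. If $\tau$ is the middle coordinate and $r\in[0,\infty)$ the radius, then $S_i=\{\tau\ge0,\ r=0\}$. Since $S_i$ is closed in $U$, we can rescale $\tau$ and $r$ by positive semialgebraic functions so that $\{\tau\ge-1,\ r\le1\}$ is closed in $U$. The half-plane $\{r\ge0\}$ with the ray $\{\tau\ge0,\ r=0\}$ removed is semialgebraically homeomorphic to the whole half-plane, by a map which is the identity outside $\{\tau>-1,\ r<1\}$. This induces $U-S_i\cong U$, fixing $H\times\{-1\}$. Removing the $S_i$ in turn gives $W'\cong H\times[-1,0)$.
\end{proof}

\section{o-minimal Hauptvermutung without a field}

Let $M=(M,<,\dots)$ be any o-minimal structure on a dense linear order without endpoints. Definability allows parameters. We use cell decomposition and dimension theory as in \cite[chapters 3 and 4]{v}, where no algebraic structure is needed.

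Milnor \cite{Mi} found homeomorphic compact polyhedra which are not PL homeomorphic. To ask whether o-minimality alone excludes this, we need polyhedra that make sense over an ordered set. A \emph{box} is a product of points and intervals of any kind, and a \emph{rectilinear set} is a finite union of boxes. Given finitely many rectilinear sets $X,X_i\subset M^n$, replace the endpoints that occur by real numbers in the same order. The result $(X_\R,X_{i\R})_i$ is the \emph{real form}. The choice of the real numbers changes it only by a PL homeomorphism of $\R^n$.

\begin{theorem}
Let $X_1,\dots,X_k\subset X\subset M^m$ and $Y_1,\dots,Y_k\subset Y\subset M^n$ be rectilinear. If $(X,X_i)_i$ and $(Y,Y_i)_i$ are definably homeomorphic, then their real forms are semialgebraically homeomorphic. If all these sets are closed and bounded, the real forms are PL homeomorphic.
\end{theorem}

Rectilinearity does not restrict the PL type. Fix $0<1$ in $M$. A simplicial complex $K$ on $\{1,\dots,n\}$ is represented by
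\[
\{x\in[0,1]^n:\max_i x_i=1,\ \{i:x_i>0\}\in K\}.
\]
Over a field this set is PL homeomorphic to $|K|$, compatibly with subcomplexes: send the barycenter of a simplex to its indicator vector.

Shiota and Yokoi \cite{SY} proved the Hauptvermutung for real semialgebraic homeomorphisms, and we use their theorem through (1.a). Coste \cite{C} extended it to real closed fields. Shiota extended it to o-minimal expansions of the real field \cite{S1} and then of any real closed field \cite[theorem 2.1]{S2}, \cite{S3}. He treated non-compact sets in \cite[theorem 2.5]{S2} and \cite{S4}, and announced in \cite{S4} a version which keeps only addition and scalar multiplication. By the preceding paragraph and Tarski's transfer principle, theorem 2.1 contains \cite[theorem 2.1]{S2}. The closest results that we know in more general structures are cohomological. They are due to Berarducci and Fornasiero \cite{BF} for expansions of ordered groups, and to Edmundo and Prelli \cite{EP} for definably compact groups in arbitrary o-minimal structures.

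We obtain theorem 2.1 while constructing a PL type for every closed bounded definable set. A \emph{figure} is such a set with finitely many definable subsets, again called marks.

\begin{theorem}
To every figure $X$ one can assign a real polyhedron $[X]$ with corresponding marks, up to PL homeomorphism, so that the following hold.

(1) Definably homeomorphic figures have the same $[X]$.

(2) If $X$ and its marks are rectilinear, then $[X]$ is the real form.

(3) The mark of $[X]$ corresponding to a closed mark $Z$ is $[Z]$.

(4) In an $A$-definable family of figures, $[X_a]$ takes finitely many values, each on an $A$-definable set of parameters.
\end{theorem}

The proofs over a field rest on definable triangulations and generic linear projections. Here neither is available, and even definable choice can fail (see \cite{DE}). Instead we draw real polyhedral pictures of finite families of definable sets, subject to two axioms. The main difficulty is to match the pictures of two slices $x_j=a$ and $x_j=b$, since $[a,b]$ need not be crossed in finitely many local steps. Lemma 4.1 resolves this by making a slice rigid without adding parameters.

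\smallskip
From now on we replace $M$ by a sufficiently saturated and homogeneous elementary extension. Parameter sets are small. We use the exchange property of definable closure $\dcl$, and the resulting notions of independence and generic point \cite{P}. Cells are bounded, and refer to the order $x_1,\dots,x_n$ of the coordinates unless we say otherwise.

An element $w>c$ is a \emph{wall} at $c$ over $A$ if $(c,w]$ misses $\dcl(Ac)$; similarly for $w<c$. In a \emph{sequence of walls} over $A$ at given points, each term is a wall over $A$, all those points and the preceding terms. Earlier terms are \emph{senior} and later ones \emph{junior}. The terms are independent over $A$ and the points.

\fact{2.a}{Elimination of walls.} A formula over $Ac$ holds at a wall $w$ if and only if it holds at all points close enough to $c$ on that side. Hence the type of a sequence $w$ of walls at points $c$ is determined. Moreover every formula $\varphi(w,y)$ is equivalent, for all $y$ from $A$, to a formula $\psi(c,y)$ that does not depend on $A$.

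\smallskip
A \emph{flat} is a set $V=\{x:x_j=p_j\ (j\in J)\}$. A \emph{small box} around $V$ over $A$ is a set $\{x:p_j^-\le x_j\le p_j^+\ (j\in J)\}$, where the $p_j^\pm$, taken in some order, form a sequence of walls at the $p_j$ over $A$. A small box at a point is \emph{standard} if the order is $p_n^+,p_n^-,\dots,p_1^+,p_1^-$.

We need three lemmas on definable sets.

\begin{lemma}
Fix $j$. Every bounded $A$-definable set $D\subset M^n$ has a finite partition into $A$-definable cells $C$ such that $C\cap\{x_j\in T\}$ is a cell or empty whenever $T$ is a point or an open interval.
\end{lemma}
\begin{proof}
Let $J(x)$, $x\in D$, be an $A$-definable family of points and open intervals inside a bounded interval. We prove by induction on $n$ that all the sets $C_T=\{x\in C:J(x)\cap T\ne\emptyset\}$ can be made cells or empty. The lemma is the case $J(x)=\{x_j\}$, and $n=0$ is trivial.

Decompose $D$ into cells on which $J$ is of one kind and each of its endpoints $\alpha\le\beta$ is continuous and, as a function of $x_n$, always constant, always increasing or always decreasing. Let $C$ be such a cell, with base $C'$. The union $J'(x')$ of the sets $J(x',x_n)$ over the fiber is again a point or an open interval. Subdivide $C'$ by the induction hypothesis for $J'$. Then $C_T$ projects onto the cell $C'_T$, which settles the case where $C$ is a graph.

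Let $C$ be a band and let $s\le t$ be the endpoints of $T$. The set $C_T$ is given by $\alpha=t$ if $J$ and $T$ are both points, and by $\alpha<t$, $\beta>s$ otherwise. A condition on a function constant in $x_n$ holds everywhere over $C'_T$. For a continuous function strictly monotone in $x_n$, the threshold in $x_n$ is continuous in $x'$, if we take it to be an end of the fiber when it is not attained. So $C_T$ is a graph or a band over $C'_T$.
\end{proof}

The next lemma says that a complete type behaves like a monotone cell of Basu, Gabrielov and Vorobjov. The idea of passing from connected slices to connected intersections with boxes is theirs \cite{BGV1,BGV2}.

\begin{lemma}
Let $P\subset M^n$ be the set of realizations of a complete type over $A$, and let $B$ be an open box. Then every coordinate maps $P\cap B$ onto a convex set.
\end{lemma}
\begin{proof}
Call a set connected if it has no partition into two non-empty, relatively open, relatively definable subsets. It suffices to show that $P\cap B$ is connected. We use induction on $m=\dim P$, and then on the number $r$ of coordinates restricted by $B$. We may assume $m>0$ and discard the coordinates constant on $P$.

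Any coordinate $x$ belongs to a set of $m$ coordinates mapping $P$ homeomorphically onto a subset of $M^m$, which is open by saturation. So $x$ is an open map on $P$. A non-empty fiber $P\cap\{x=t\}$ is a complete type over $At$ of dimension $m-1$. Hence the fibers of $x$ on $P\cap B$ are connected. It is therefore enough to find one coordinate with convex image. Indeed, a disconnection would then split a closed interval into two relatively open type-definable sets. These are definable by saturation, contrary to o-minimality.

If $r\le1$, take the restricted coordinate, if there is one, and recall that a complete $1$-type is convex. Otherwise let $x,y$ be two restricted coordinates, and let $B'$ be $B$ without the restriction on $y$. Suppose that $a,b\in P\cap B$, that $x(a)<t<x(b)$, and that $P\cap B$ misses $\{x=t\}$. By induction, $F=P\cap B'\cap\{x=t\}$ is non-empty and connected. So $y(F)$ lies on one side of the $y$-interval of $B$, say above it. Put $u=\max(y(a),y(b))$. The sets $P\cap B'\cap\{x<t\}$ and $P\cap B'\cap\{x>t\}$ are connected by induction on $r$. Each contains a point with $y\le u$, and points near $F$ with $y>u$. Hence both meet the connected set $P\cap B'\cap\{y=u\}$. That set must then meet $F$, which is impossible.
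\end{proof}

A non-empty bounded definable set $E$ is an \emph{$m$-stack} if some coordinates $y_1,\dots,y_m$ map it homeomorphically onto an open subset of $M^m$, and each $y_k$ has convex image on every fiber of $(y_1,\dots,y_{k-1})$ in $E$. Cells for any order of the coordinates are stacks.

\begin{lemma}
In lemma 2.4 suppose that $\dim P=m$ and $P\cap B\neq\emptyset$. Every bounded definable set $U\supset P\cap B$ contains an $m$-stack $E\supset P\cap B$.
\end{lemma}
\begin{proof}
Work in an $m$-cell containing $P$ and project onto its free coordinates. By lemma 2.4, applied to $P$ and its fibers, $P\cap B$ becomes an open type-definable set $Q\subset M^m$ with the convexity property of a stack. Enlarge $A$ so that $Q$ and $U$ are defined over it. We construct an $A$-definable $E$ for all such pairs $Q\subset U$, by induction on $m$. The case $m=0$ is trivial.

For each value $t$ of the first coordinate there is an $At$-definable set $E_t$, a stack or empty, with $Q_t\subset E_t\subset U_t$. By saturation the first inclusion remains true for some $A$-definable superset of $Q$. Hence the same formula works on an $A$-definable set containing $t$, and finitely many formulas suffice for all $t$. We obtain an $A$-definable $W$ with $Q\subset W\subset U$ whose non-empty fibers are open stacks. Since $Q$ is open, we can repeat this to obtain a set $W'$ of the same kind with $Q\subset W'\subset\Int W$.

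Let $J$ be the maximal open interval in the projection of $W'$ that contains the projection of $Q$. The fiber $W_t$ lies in $\Int W$ for all $t$ outside a finite set $F$. Let $E$ have fiber $W_t$ for $t\in J-F$, fiber $W'_t$ for $t\in J\cap F$, and no other points. It is open, because it lies in $\Int W$, has open fibers, and agrees with $W$ over $J-F$. It is the required stack.
\end{proof}

\section{Pictures of definable sets}

We proceed by induction on an integer $d\ge0$. All sets to be pictured have dimension $\le d$, and every statement of \S\S3--4 up to lemma 4.1 is assumed for dimension $<d$. In dimension $d$ the logical order is lemma 3.2, lemmas 3.3--3.6, proposition 3.1, lemma 4.1.

Let $X$ be an $A$-definable figure and $B$ a standard small box at $p\in X$ over $A$. The walls are not in $\dcl A$, so $\dim(X\cap\partial B)<d$. Define $\lambda(X,p)$ to be the germ at the vertex of the cone on $[X\cap\partial B]$, the vertex being put in the marks that contain $p$. By (2.a) and theorem 2.2(4) in dimension $<d$, this is independent of the choices. In a definable family it takes finitely many values, on sets definable over the parameters of the family.

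Let $\cB$ be a finite Boolean algebra of definable subsets of a closed bounded definable set $X$. A \emph{picture} of $\cB$ is a polyhedron $\Phi(X)$ with a Boolean homomorphism $Z\mapsto\Phi(Z)$ from $\cB$ to unions of open simplexes, taking closed sets to closed sets. The following conditions on a picture are called \emph{axioms}.
\begin{itemize}
\item[(A)] For an $m$-dimensional cell $C$: $\Phi(C)\cong\R^m$.
\item[(B)] For a figure $Y$ and a definable $S\subset Y$ on which $\lambda(Y,\cdot)$ has a constant value $\Lambda$: the germ of $\Phi(Y)$ at every point of $\Phi(S)$ is $\Lambda$.
\end{itemize}
A statement about the pictures of finitely many subsets of $X$ is \emph{forced} if, for some finite algebra of subsets of $X$ and some finite list of axioms about its members, it holds in every picture satisfying the list. Finitely many forced statements are forced simultaneously. For example, $\dim\Phi(Z)=\dim Z$ is forced by (A). \emph{In the lemmas below, an assertion about $\Phi$ means that the assertion is forced.}

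\begin{proposition}
(1) Every finite list of axioms about members of $\cB$ is satisfied by some picture of $\cB$.

(2) For every figure $X$ there is a polyhedron $[X]$ such that $\Phi(X)\cong[X]$ is forced.
\end{proposition}

This is proved in \S4. By (1), the polyhedron $[X]$ is unique and satisfies theorem 2.2(3).

\fact{3.a}{Definability.} If a statement is forced for the sets with parameter $a$ in an $A$-definable family, then it is forced for all parameters in some $A$-definable set containing $a$. To see this, let $b$ be the further parameters of the algebra used. There is a formula saying of $(a',b')$ that the corresponding sets are bounded and satisfy the same Boolean relations, that the closed ones remain closed, and that each listed axiom remains an axiom. A picture for $(a',b')$ is then also a picture for $(a,b)$. Now quantify out $b'$. By logical compactness, proposition 3.1 therefore implies theorem 2.2(4).

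\fact{3.b}{Stratification.} An $A$-definable figure $X$ has a partition into $A$-definable cells $C_1,\dots,C_k$, compatible with the marks, such that every $C_1\cup\dots\cup C_i$ is closed and every $\Phi(C_i)$ is a stratum of $\Phi(X)$. The cells may be taken for any order of the coordinates, or as in lemma 2.3. Indeed, let $S\subset X$ be closed, $A$-definable and of dimension $m$. Up to a closed set of smaller dimension, $S$ is a disjoint union of $m$-cells $C$ of the required kind which are open in $S$ and on which $\lambda((X,S),\cdot)$ is constant. By (B), all germs of $(\Phi(X),\Phi(S))$ along $\Phi(C)$ are isomorphic to the germ at a point of an open $m$-simplex. So $\Phi(C)$ is a stratum. Start with $S=X$ and continue with the remainder.

\begin{lemma}
Let $X$ be an $A$-definable figure, $p\in X$ and $p_j\notin\dcl A$. Then
\[
\lambda(X,p)\cong\lambda(X\cap\{x_j=p_j\},p)\times\R,
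\]
with $\{x_j\ge p_j\}$ and $\{x_j\le p_j\}$ corresponding to the two half-lines.
\end{lemma}

The proof is postponed to the end of the section, because it uses the next four lemmas in dimension $<d$. Repeated application gives the following.

\fact{3.c}{Corners.} If $r$ coordinates of $p$ are independent over $A$, then $\lambda(X,p)\cong G\times\R^r$, where $G$ is the germ of the slice through $p$ and the $2r$ half-spaces correspond. With (B) and (1.b), a level $x_j=t\notin\dcl A$ is therefore collared on both sides in $\Phi(X)$. If the endpoints of a closed box $B$ are independent over $A$, then $\Phi(X\cap\partial B)$ is collared in $\Phi(X\cap B)$, and likewise within each face of $B$.

\smallskip
The following lemmas also hold with the direction of any coordinate reversed.

\begin{lemma}
Let $X$ be an $A$-definable figure, and suppose $(a,b]$ misses $\dcl A$. Then $\Phi(X\cap\{a<x_j\le b\})$ is a product on $F=\Phi(X\cap\{x_j=b\})$. If $[a,b]$ misses $\dcl A$, then $\Phi(X\cap\{a\le x_j\le b\})\cong F\times[0,1]$, with the ends corresponding. In both assertions $\dcl A$ may be replaced by a finite subset depending only on $X$ and $j$.
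\end{lemma}
\begin{proof}
Stratify by (3.b), using cells as in lemma 2.3. If a cell $C$ meets the slab, then the $A$-definable set $x_j(C)$ contains $(a,b]$. So $C\cap\{a<x_j<b\}$ and $C\cap\{x_j=b\}$ are non-empty cells, and their pictures are open balls by (A). The level $b$ has a collar respecting the cells, by (3.c). Hence $\Phi(C\cap\{a<x_j\le b\})$ is a half-space by lemma 1.1, and lemma 1.3 gives the first assertion. In the second assertion the level $a$ is collared too, and we use (1.c). The last assertion follows from (3.a) and logical compactness in $(a,b)$.
\end{proof}

\begin{lemma}
Let $X$ be an $A$-definable figure and $B$ a small box over $A$ around a flat $V=\{x_j=p_j\ (j\in J)\}$.

(1) $\Phi(X\cap B-V)$ is a product on $\Phi(X\cap\partial B)$. In particular, if $X\cap V$ is a single point $p$, then $\Phi(X\cap B)$ is a cone on $\Phi(X\cap\partial B)$ with vertex $\Phi(p)$.

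(2) Suppose that one more term $b$, a wall at $p_j$ with $p_j<b<p_j^+$, can be inserted in the sequence of walls of $B$. Then $\Phi(X\cap B\cap\{x_j>b\})$ is a product on its part in $\partial B$.
\end{lemma}
\begin{proof}
Add the $p_j$ to $A$, and stratify by (3.b) compatibly with the hyperplanes $x_j=p_j$. By (3.c) and lemma 1.3 it suffices to treat one cell $C$ disjoint from $V$. Call $p_k^+$ relevant if $x_k>p_k$ on $C$, and $p_k^-$ relevant if $x_k<p_k$ on $C$. The other walls do not meet $C$.

Let $w$ be the most junior relevant wall, say $w=p_k^+$. The interval $(p_k,w]$ contains nothing definable over $A$ and the other relevant walls. By lemma 3.3,
\[
\Phi(C\cap B)\cong F\times(0,1],\qquad F=\Phi(C\cap B\cap\{x_k=w\}).
\]
Here $\Phi(C\cap\partial B)$ corresponds to $F\times1\cup\partial F\times(0,1]$, where $\partial F$, the part of $F$ on the other walls, is collared. Now (1.b) proves (1).

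For (2) we may assume $x_j>p_j$ on $C$. If $b$ is senior to $w$, add $\{x_j>b\}$ as a mark in the same argument. If $b$ is junior to $w$, apply lemma 3.3 to $(p_j,b]$, with the relevant walls as parameters. By absorption $\Phi(C\cap B\cap\{x_j>b\})\cong\Phi(C\cap B)$, respecting $\partial B$, and we are again done.
\end{proof}

We record what this proof and (1.b) give for a single $A$-definable set $C$ disjoint from $V$, on which the position of each $x_j$ relative to $p_j$ is constant. If $B^\circ$ is the open box bounded by the walls in the coordinates other than $x_k$, then
\begin{equation}\tag{3.d}
\Phi(C\cap\partial B)\cong\Phi(C\cap\{x_k=w\}\cap B^\circ),
\end{equation}
respecting any finite number of $A$-definable subsets.

\fact{3.e}{Box decompositions.} Let $X$ be defined over a small elementary substructure $M_0$, and let $k\le n$. We form a finite tree whose nodes are tuples $c=(c_1,\dots,c_{l-1})$ from $M_0$. The root is the empty tuple. For $l\le k$ the children of $c$ are the tuples $(c,e)$, with $e$ in a finite set $F_c\subset M_0$ that includes an upper and a lower bound for $X$. Each child receives walls $e^+,e^-$, in this order, in the coordinate $x_l$. All the walls form one sequence over $M_0$, in which those of $x_k$ come first and those of $x_1$ last. Let $R_c$ be the resulting small box around $\{x_1=c_1,\dots,x_{l-1}=c_{l-1}\}$. Then $X\cap R_c$ is cut into the sets $X\cap R_{(c,e)}$ and the \emph{prisms}
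\[
X\cap R_c\cap\{e^+\le x_l\le e'^{-}\},\qquad e<e'\text{ consecutive in }F_c.
\]
Thus $X$ is a union of prisms and of \emph{terminal pieces} $X\cap R_c$ with $c$ of length $k$.

Suppose that for each possible node we prescribe a finite set $G_c$ of $M_0$-definable functions of the walls of $R_c$. We can choose the $F_c$, starting at the root, so that the intervals $[e^+,e'^-]$ miss $G_c$. Indeed, by (2.a), for $g\in G_c$ the conditions $y<g$ and $y\le g$ on a senior wall $y$ are equivalent to $M_0$-definable conditions. It suffices to put their boundary points in $F_c$. In particular, lemma 3.3 lets us make every prism a product.

\begin{lemma}
(1) Let $\Gamma$ be a bounded definable set which a coordinate projection $\pi$ maps homeomorphically onto a rectilinear set $U$ with rectilinear marks. Then $\Phi(\Gamma)\cong U_\R$.

(2) If $E$ is an $m$-stack, then $\Phi(E)\cong\R^m$.
\end{lemma}
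\begin{proof}
(1) We use induction on $\dim U$. Write $\Gamma|Q=\Gamma\cap\pi^{-1}(Q)$, and note that $\Gamma=\overline\Gamma\cap\pi^{-1}(U)$. Let $T\subset M_0$ be the set of endpoints that occur in $U$ and its marks. Choose a \emph{middle value} from $M_0$ in each interval of $M-T$. Take a box decomposition of $\overline\Gamma$ in the coordinates of $\pi$, which we call $x_1,\dots,x_k$. Require that $T\subset F_c$, and that every prism be a product respecting $\Gamma$, the marks, the faces and the half-spaces at middle values. Cut each prism of direction $x_l$ further at the middle values of $x_{l+1},\dots,x_k$.

Now $U$ is covered by closed boxes $Q$ with disjoint interiors. Each side of $Q$ contains at most one element of $T$, and this is not an endpoint. Hence $(U\cap Q)_\R$ is a cone on $(U\cap\partial Q)_\R$, with or without its vertex. Also the union $\Sigma$ of the sets $U\cap\partial Q$ has smaller dimension than $U$. By induction $\Phi(\Gamma|\Sigma)\cong\Sigma_\R$, respecting all faces and marks.

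Each $\Phi(\Gamma|Q)$ is a cone of the same kind on $\Phi(\Gamma|\partial Q)$. For a terminal piece this is lemma 3.4(1), since the fiber of $\overline\Gamma$ over a point of $U$ is one point. A piece of a prism is the product of its end with an interval, and so is its real form, so the two are isomorphic. Extend the homeomorphism radially over the cones. It is continuous at the vertices because it preserves the radius.

(2) We use induction on $m$. Apply (1) to the part of $E$ over a closed box around a point $p$. It shows that near $\Phi(p)$ the sets $\Phi(E\cap\{y_1\ge c\})$ and $\Phi(E\cap\{y_1\le c\})$ are manifolds with boundary $\Phi(E\cap\{y_1=c\})$. By (B), finitely many points $p$ represent all the germs, so this is true everywhere. Lemma 3.3 cuts $y_1(E)$ at finitely many values $c$, so that the picture over each remaining open interval is the product of a fiber with $\R$. The fibers are $(m-1)$-stacks. Thus $\Phi(E)$ is a chain of copies of $\R^m$ separated by copies of $\R^{m-1}$. Join them one at a time by lemma 1.1.
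\end{proof}

\begin{lemma}
Let $X$ be an $A$-definable figure, $i\ne j$ and $t\in M$, and suppose $(a,b]$ misses $\dcl A$. Assume that every $A$-definable function which exceeds $t$ somewhere on $(a,b]$ exceeds $t$ at $b$. Then the picture of $W=X\cap\{a<x_i\le b,\ x_j>t\}$ is a product on its part in $\{x_i=b\}$.
\end{lemma}
\begin{proof}
Stratify by (3.b), with an order of the coordinates beginning $x_i,x_j$. A cell $C$ meeting $W$ lies over the graph of a function $\beta(x_i)$, or over a band with upper boundary $\beta$. On $(a,b]$ the function $\beta$ is continuous and monotone. By the hypothesis, $\{\beta>t\}$ is there an interval $(a',b]$. Hence $C\cap W\cap\{x_i<b\}$ and $C\cap W\cap\{x_i=b\}$ are stacks. The level $b$ is locally collared, hence collared, in $\Phi(W)$. Apply lemmas 3.5(2), 1.1 and 1.3.
\end{proof}

\begin{proof}[Proof of lemma 3.2]
Put $t=p_j$. Let $i\le j$ be least such that $s=p_i\notin\dcl A$. Let $B$ be a standard small box at $p$, and obtain $B'$ from it by omitting the walls $s^\pm$. Let $u$ be the walls senior to $s^\pm$, and let $A'$ consist of $A$ and all the walls of $B'$.

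By exchange, $s\notin\dcl(Au)$. A formula over $Au$ true of $(s,s^+)$ is therefore true on a region $x<y<\theta(x)$, where $x$ ranges near $s$, $\theta$ is continuous and $\theta(s)>s$. So it is true of $(s^-,s)$. The remaining walls of $B'$ are junior and are attached to points of $\dcl A$. By (2.a),
\begin{equation}\tag{$*$}
(s,s^+)\text{ and }(s^-,s)\text{ have the same type over }A'.
\end{equation}
In particular $[s^-,s^+]$ misses $\dcl A'$. Put
\[
Z_a=X\cap B'\cap\{x_i=a\},\qquad Y=X\cap\partial B',\qquad K=X\cap\partial B\cap\{x_j\ge t\},
\]
and $K_0=K\cap\{x_j=t\}$. The side $x_j\le t$ is treated in the same way, so it is enough to show that $\Phi(K)$ is a cone on $\Phi(K_0)$ whose vertex lies in the same marks as $p$. The sets involved have dimension $<d$. So we may compute their types in a picture, and figures with parameters of the same type have isomorphic pictures.

\emph{Case 1: $i=j$.} Then $K=Z_{s^+}\cup(Y\cap\{s\le x_i\le s^+\})$. The second set is a product by lemma 3.3. The first has the type of $Z_s$ by $(*)$, so it is a cone on its boundary by lemma 3.4(1). This gives the claim.

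\emph{Case 2: $i<j$ and $s\notin\dcl(At)$.} Mark $X$ with the two half-spaces at $t$. Case 1 over $At$ gives $\lambda(X,p)\cong\lambda(X\cap\{x_i=s\},p)\times\R$. The slice has dimension $<d$, and $t\notin\dcl(As)$ by exchange. Apply the lemma to the slice.

\emph{Case 3: $i<j$ and $s\in\dcl(At)$.} Then $t=\delta(s)$ for an $A$-definable function $\delta$, continuous and strictly monotone on the type of $s$. We assume it is increasing; otherwise the roles of $s^+$ and $s^-$ are exchanged. Since $t$ is not definable over $A$ and the walls of $B$, the set $\Phi(K_0)$ is collared in $\Phi(K)$ by (3.c). By (1.c) it suffices to show that $\Phi(K-K_0)$ is an open cone with the right vertex. This set consists of three parts:
\[
Z_{s^-}\cap\{x_j>t\},\qquad Y\cap\{s^-\le x_i\le s^+,\ x_j>t\},\qquad Z_{s^+}\cap\{x_j>t\}.
\]

By $(*)$, the first part has the type of $Z_s\cap\{x_j>\delta(s^+)\}$. The element $\delta(s^+)$ is a wall at $t$ that can be inserted after $u$. So by lemma 3.4(2) the first part is a product on its intersection with $Y$. That intersection is collared in the second part, and we absorb the first part.

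Next we verify the hypothesis of lemma 3.6 for $Y$, $A'$ and $(s^-,s^+]$. If it failed for $\beta$, then $\beta$ would be decreasing and would take the value $\delta(s)$ on this interval. Then $g=\delta^{-1}\circ\beta$ would be a decreasing $A'$-definable map from the set of realizations of the type of $s$ over $A'$ to itself. The order relation between $g(x)$ and $x$ is constant on this set. It is not equality, and applying $g$ reverses it, a contradiction. Hence what remains of the second part is a product on its part in $\{x_i=s^+\}$.

Finally, $Z_{s^+}\cap\{x_j\ge t\}$ has the type of $Z_s\cap\{x_j\ge\delta(s^-)\}$ by $(*)$. Replacing the wall $t^-$ of $B'$ by $\delta(s^-)$ gives another small box. So this set is a cone by lemma 3.4(1), with vertex in the same marks as $p$. The second part is attached along an open subset of its base. Absorb the second part. What is left is the open cone.
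\end{proof}

\section{Existence and uniqueness of pictures}

Let $Y$ be a polyhedron with marks $\cL$, let $Z$ be a closed mark, and let $k\ge0$. An \emph{automorphism} will mean a PL homeomorphism of $Y\times\R^k$ with compact support missing $Z\times\R^k$. Two automorphisms are \emph{$\cL$-concordant} if they are the ends of a PL homeomorphism of $Y\times\R^k\times[0,1]$ which preserves $\cL$ and satisfies the same support condition. A larger family of marks $\cK$ \emph{$k$-controls} $Y$ relative to $Z$ if every automorphism preserving $\cK$ is $\cL$-concordant to the identity. This property persists when $\cK$ is enlarged. We omit $k$ when it is $0$, and $Z$ when it is empty.

\begin{lemma}
Let $X$ be an $A$-definable figure with a closed mark $Z$, and let $k\ge0$. Let $Y$ be either $X$, or $X\cap\partial B$ for a standard small box $B$ over $A$ at a point $q$ with coordinates in $\dcl A$. Then the traces of some finite family of $A$-definable subsets of $X$ $k$-control $[Y]$ relative to the trace of $Z$.
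\end{lemma}

It is essential that $A$ is arbitrary and is not enlarged. We first use the lemma in dimension $<d$, and then prove it in dimension $d$.

\begin{proof}[Proof of proposition 3.1]
Enlarge $\cB$ so that it contains the marks of $X$ and the closures of the cells in the given list of axioms. Take a box decomposition of $X$ in all $n$ coordinates, chosen as follows.

At a node $c=(c_1,\dots,c_{l-1})$, mark $X\cap R_c$ with the traces of $\cB$, the faces of $R_c$, and the half-spaces $x_i\le c_i$ and $x_i\ge c_i$ for $i<l$. Let $P_t$ be its slice $x_l=t$, and put $\partial P_t=P_t\cap\partial R_c$. Let $A$ consist of $M_0$ and the walls of $R_c$. For $t\notin\dcl A$ we have $\dim P_t<d$. By lemma 4.1 some $At$-definable family controls $[\partial P_t]$, and controls $[P_t]$ relative to $\partial P_t$. Control depends only on the marked PL type. So, by theorem 2.2(4) in dimension $<d$ and logical compactness, the slices of a single $A$-definable family $\cK_c$ do this for all but finitely many $t$.

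By (3.e) we can arrange three things along every prism at $c$. The slices of $\cK_c$ have this control property. The type of $(P_t,\cK_c)$ is constant. The conclusion of lemma 3.3 holds for $X\cap R_c$ and for $X\cap\partial R_c$, with $\cK_c$ marked. Let $\Sigma$ be the union of the boundaries of the prisms and terminal pieces, where the boundary of $X\cap Q$ means $X\cap\partial Q$. Then $\dim\Sigma<d$.

\smallskip
\emph{Construction of a picture.} Let $\cB'$ be generated by $\cB$ and the sets
\[
X\cap\{x_1=c_1,\dots,x_{l-1}=c_{l-1},\ x_l\le e\},
\]
together with those having $x_l\ge e$ instead, for all nodes $(c,e)$. Its members are $M_0$-definable, and their traces on a prism are Boolean combinations of the marks used there. The union of the slices of $X$ by all the walls has dimension $<d$. By induction it has a picture $\Psi$ in which the finitely many forced statements used below hold. We build $\Phi(X)$ from $\Psi(\Sigma)$.

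For a terminal piece at $c\in X$, attach the cone on the picture of its boundary. Put the vertex in those members of $\cB'$ that contain $c$. A closed member meeting $R_c$ contains $c$, so closed sets stay closed. The terminal pieces at points outside $X$ are empty.

For a prism over $[a,b]$, put $F=\Psi(P_a)$ and $\partial F=\Psi(\partial P_a)$. There are a PL isomorphism $F\to\Psi(P_b)$ and a PL product structure $\partial F\times[0,1]$ on the side of the prism, both respecting $\cK_c$. They differ at $b$ by an automorphism of $\partial F$ preserving $\cK_c$. This is concordant to the identity for the original marks. Correcting the product structure by that concordance identifies the picture of the boundary of the prism with $F\times\{0,1\}\cup\partial F\times[0,1]$. Attach $F\times[0,1]$, with the product marks. We have now defined a picture $\Phi$ of $\cB'$.

\smallskip
\emph{Verification of (B).} Let the figure $Y$ and the set $S$ belong to $\cB'$, with $\lambda(Y,\cdot)=\Lambda$ on $S$. Call a box $Q$ made of pieces \emph{correct} if the following holds. At each point of $\Phi(S\cap Q)$ lying on exactly $r$ walls of $Q$, the germ of $\Phi(Y\cap Q)$ with its faces is $G\times[0,1)^r$ for some $G$ with $G\times\R^r\cong\Lambda$.

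Let $Q$ be the box of a single piece. By (3.c), and by (B) for $\Psi$, the germs of its boundary along $S$ are $G\times\partial[0,1)^r$ with such a $G$. The boundary is collared in the attached cone or product, which gives the condition for $r>0$. At an interior point other than a cone vertex, the germ is the product of a boundary germ with $\R$, hence is $\Lambda$. At a cone vertex it is $\Lambda$ by the definition of $\lambda$, since terminal boxes are standard. So $Q$ is correct.

If two correct boxes are joined along a common face, each is locally the product of that face with $[0,1)$, so their union is correct. Going up the tree, all the $R_c$ are correct. For the root this is (B).

\smallskip
\emph{Verification of (A).} We prove (A), by induction on $m$, for every $m$-cell $C\in\cB'$ that is open in a closed member of $\cB'$. Let $c=(c_1,\dots,c_{l-1})$ be the longest initial string of coordinates constant on $C$. The types of the marked slices are constant along prisms, so $c$ is a node. If $m=0$, then $\Phi(C)$ is a cone vertex. Otherwise $x_l(C)$ is an interval with ends in $F_c$, for the same reason.

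A standard small box at $p\in C$ meets $C$ in the graph of a continuous map over a box in the free coordinates, and the boundaries correspond. This is because each other coordinate is a continuous function of earlier ones, whose walls are junior. By lemma 3.5(1) in dimension $m-1$, the germ $\lambda$ of $C$ is everywhere $\R^m$. Likewise, for $e\in F_c$, the germs of $C\cap\{x_l\ge e\}$ and $C\cap\{x_l\le e\}$ along $x_l=e$ are half-spaces. By (B), already verified, the pictures of these sets are manifolds with the expected boundaries. The non-empty slices $C\cap\{x_l=e\}$ have pictures $\cong\R^{m-1}$ by induction. By lemma 1.1 it remains to show that
\[
U=\Phi(C\cap\{e<x_l<e'\})\cong\R^m
\]
for consecutive $e<e'$ in $F_c$, when this set is non-empty.

Remove from $U$ its parts in the closed pieces inside $R_{(c,e)}$ and $R_{(c,e')}$, beginning with the deepest nodes. Each removal is an instance of (1.e). A terminal piece has its vertex outside $U$, so its part of $U$ is a product on its boundary. The ends of a prism have already been removed when its turn comes. Its part of $U$ is then $F^+\times(0,1)$, where $F^+$ is the trace of $U$ on one end. This trace misses the flat of the prism's node, which lies in $x_l=e$ or $x_l=e'$. So $F^+$ is a product on its boundary by lemma 3.4(1) in dimension $<d$. After all the removals we are left with $\Psi(C\cap\{x_l=e^+\})\times(0,1)\cong\R^m$. This proves (1).

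\smallskip
\emph{Proof of (2).} Let $\Phi$ and $\Phi'$ be any two pictures satisfying enough axioms. Mark $\Sigma$ with the marks of $X$, all faces of the pieces, and the traces of all the $\cK_c$. By induction there is a PL isomorphism $\Phi(\Sigma)\to\Phi'(\Sigma)$. It extends over the terminal pieces, which are cones by lemma 3.4(1).

Identify both pictures of a prism with $F\times[0,1]$, respecting $\cK_c$, so that the isomorphism is the identity on $F\times0$. Since $\partial F$ is collared in $F$, the restriction of the isomorphism to $F\times0\cup\partial F\times[0,1]$ extends to a concordance of $F$ preserving $\cK_c$. After composing with the inverse of this concordance, we have only to deal with a homeomorphism of $F\times1$ that preserves $\cK_c$ and fixes $\partial F$. Using the collar we may assume that it is the identity near $\partial F$. By control it is concordant to the identity relative to $\partial F$, for the original marks. So the isomorphism extends over the prism.

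Hence $\Phi(X)\cong\Phi'(X)$. Such pictures exist by (1), and their common type is $[X]$.
\end{proof}

\begin{proof}[Proof of lemma 4.1]
We treat the case $Y=X\cap\partial B$ first and the case $Y=X$ second, by one argument. For a definable $S\subset X$, write $S_*$ for $\Phi(S\cap Y)\times\R^k$, in a picture satisfying enough axioms. The lemma is the case $S=X$ of the following.

\emph{Statement.} For every closed $A$-definable $S\subset X$ and every finite family $\cL\ni Z$ of $A$-definable marks, there is a finite $A$-definable family $\cK\supset\cL$ such that every automorphism preserving $\cK$ is $\cL$-concordant to one which is the identity near $S_*$.

We use induction on $m=\dim S$, the empty set being trivial. Put $m'=m$ if $Y=X$, and $m'=m-1$ otherwise. If $m'<0$, then $S$ misses $Y$. So assume $m'\ge0$, and put $r=k+m'$.

\emph{Step 1: normal links.} Let $s\in S$ be generic over $A$. Choose $m$ independent coordinates of $s$, and let $X_s$ be the slice through $s$ on which they are constant. Apply the first case of the lemma to $X_s$, the point $s$ and the parameters $As$. This is legitimate: either $m>0$ and $\dim X_s<d$, or we are already in the second case. We obtain a family that $r$-controls the link of $s$ in $X_s$. Replacing its parameters by the $m$ coordinate functions, we see that it is the trace of an $A$-definable family $\cL_1\supset\cL\cup\{S\}$. By (3.c), with the marks $\cL_1$,
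\begin{equation}\tag{$**$}
\lambda(X,s)\cong\R^m\times\oc L,\quad S\text{ corresponds to }\R^m\times v,\quad\text{and }\cL_1\ r\text{-controls }(L,\cL).
\end{equation}
This is an $A$-definable condition on $s$, and at generic points it persists when $\cL_1$ is enlarged. By logical compactness one finite family $\cL_1$ works at all generic points of $S$.

Cover $S$, up to a set of smaller dimension, by disjoint $A$-definable $m$-cells $C$ which are open in $S$ and on which $(**)$ holds. Take them compatible with $Z$, and in the first case with the coordinate hyperplanes through $q$. By (B), and in the first case lemma 3.4(1) and (1.d), each non-empty $C_*$ is an $r$-dimensional stratum for the marks $\cL_1$, with normal link $L$ as in $(**)$.

\emph{Step 2: balls.} We cover $C$, up to a set of smaller dimension, by disjoint $A$-definable $m$-cells $C'\subset C$ such that every non-empty compact subset of $C'_*$ lies in the interior of a PL $r$-ball in $C_*$. If $Y=X$, take $C'=C$ and use (A).

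Otherwise let $x_h=w$ be the wall and $B^\circ$ the open box given for $C$ by (3.d). Let $P\subset C$ be a complete type over $A$ of dimension $m$. Then $P\cap\{x_h=w\}$ is empty or a complete type over $Aw$ of dimension $m-1$. By lemma 2.5 there is a set $E$, empty or an $(m-1)$-stack, with
\[
P\cap\{x_h=w\}\cap B^\circ\ \subset\ E\ \subset\ C\cap\{x_h=w\}\cap B^\circ .
\]
By saturation the first inclusion remains true for some $A$-definable superset of $P$. Finitely many such supersets cover all the generic points of $C$. Let the $C'$ be the $m$-cells of a decomposition of $C$ compatible with them. By (3.d) and lemma 3.5(2), each non-empty $\Phi(C'\cap Y)$ lies in an open $(m-1)$-ball in $\Phi(C\cap Y)$. Now use (1.a). The stacks $E$ involve new parameters, but the cells $C'$ do not.

\emph{Step 3: the Alexander trick.} The set $S'=S-\bigcup C'$ is closed and has dimension $<m$. Apply the statement to $S'$, with $\cL_1$ and all the cells $C,C'$ as marks. This gives $\cK$, and reduces the problem to an automorphism $g$ which preserves those marks and is the identity near $S'_*$.

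The germ of $g$ along $S_*$ is a product of germs $g'$, one for each $C'$, where $g'$ equals $g$ along $C'_*$ and is the identity elsewhere. It suffices to show that each $g'$ is the germ of an automorphism $\cL$-concordant to the identity. The germ $g'$ is the identity except along a compact subset of $C'_*$, which we may assume non-empty. In particular $C$ misses $Z$. By step 2 this subset lies in the interior of a PL ball $D\subset C_*$. Lemma 1.2 gives a block $D\times cL$ which respects $\cL_1$, misses $Z_*$ and meets $S_*$ only in $D$.

The block is a cone, compatibly with the marks. So, by the Alexander trick, every PL homeomorphism of it which preserves $\cL$ and fixes its boundary extends by the identity to an automorphism $\cL$-concordant to the identity.

Let $N=D\times c_\epsilon L$ be a thin concentric block on which $g'$ is defined. Both $N$ and $g'(N)$ are regular neighborhoods of $D$ in $D\times cL$, and they agree near $\partial D$. The usual isomorphism of derived subdivisions \cite[3.6--3.8]{RS} gives a homeomorphism $u$ of the block with $ug'(N)=N$ which preserves $\cL_1$ and is the identity near the boundary. On the frontier $D\times L$ of $N$, the map $ug'$ preserves $\cL_1$ and is the identity near $\partial D\times L$. By $(**)$ it is $\cL$-concordant to the identity, with support over $\Int D$. Use this concordance in the shell between $N$ and the outer boundary to extend $ug'|_N$ to a homeomorphism $f$ of the block fixing its boundary. Then $u^{-1}f$ fixes the boundary of the block and has germ $g'$, as required.
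\end{proof}

This completes the induction on $d$.

\begin{proof}[Proof of theorem 2.1]
If some of the sets are unbounded, first add to each end of the original structure a point and, beyond it, a dense order without further structure. The result is o-minimal, the sets become bounded, and the semialgebraic types of their real forms do not change.

Let $\Gamma\subset M^{m+n}$ be the graph of the homeomorphism, marked by its parts over the $X_i$. The two coordinate projections map $\Gamma$ homeomorphically onto $X$ and onto $Y$. By lemma 3.5(1), both $\Phi(\Gamma)\cong X_\R$ and $\Phi(\Gamma)\cong Y_\R$ are forced, marks included. By proposition 3.1(1), some picture of an algebra of subsets of $\overline\Gamma$ satisfies both. Hence the real forms are semialgebraically homeomorphic. In the closed bounded case they are PL homeomorphic by (1.a).
\end{proof}

\begin{proof}[Proof of theorem 2.2]
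We have already noted (3) and (4), and (2) follows from lemma 3.5(1). For (1), by passing to graphs, it suffices to compare a figure $\Gamma$ with its homeomorphic image $X$ under a coordinate projection $\pi$. We use induction on the dimension. A picture $\Phi$ of $\Gamma$ gives a picture $Z\mapsto\Phi(\Gamma|Z)$ of $X$. We show that each axiom for the latter is forced.

If $C\subset X$ is a cell, then $\Gamma|C$ is a stack, and lemma 3.5(2) gives (A). For (B), let $Y\subset X$ be a figure, $p\in\Gamma|Y$, and $B$ a standard small box at $\pi(p)$. Then $\pi^{-1}(B)$ is a small box around a flat that meets $\Gamma$ only in $p$. By lemma 3.4(1), and (B) for $\{p\}$, the germ $\lambda(\Gamma|Y,p)$ is the cone on $[\Gamma|(Y\cap\partial B)]$. By induction this link is $[Y\cap\partial B]$. Thus $\lambda(\Gamma|Y,p)=\lambda(Y,\pi(p))$, which gives (B). It follows that $[\Gamma]=[X]$.
\end{proof}

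\begin{remark}
Theorem 2.1 cannot be obtained simply by adding a field to $M$. By \cite{RSW} there are functions $f_1,f_2$ on $[-1,1]$ such that each $(\R,+,\cdot,f_i)$ is o-minimal while $f_1+f_2$ changes sign infinitely often. Place these two structures one after the other, separated by a point. The result is o-minimal. Suppose an elementary extension of it had an o-minimal expansion to a real closed field. By \cite{OPP} the two given fields would become definably isomorphic. Then $f_1+f_2$ would be definable, with infinitely many sign changes at rational points, which is impossible.
\end{remark}

Finally, o-minimality cannot be weakened to weak o-minimality, even in dimension one.

\begin{example}
Let $M=(\mathbf Q,<,+,\{x:x<\sqrt2\})$, which is weakly o-minimal \cite{BP}. Let $X$ be the union of the boundaries of $[0,2]\times[0,1]$ and $[0,2]\times[2,3]$. Let $Y$ be the closed polygon with successive vertices
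\[
(0,0),\ (2,0),\ (2,1),\ (1,1),\ (1,2),\ (2,2),\ (2,3),\ (0,3).
\]
The cut $x_1=\sqrt2$ divides each set into definable open and closed parts. To its right, $X$ and $Y$ coincide. To its left, each consists of two arcs, and each arc has two horizontal ends approaching the cut. Any two such arcs are definably homeomorphic by a piecewise linear map preserving $x_1$ near the cut. Thus $X$ and $Y$ are definably homeomorphic, although $X_\R$ is two circles and $Y_\R$ is one.
\end{example}

\end{document}
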